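\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\1}{\mathbf 1}
\newcommand{\cN}{\mathcal N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\sF}{\mathscr F}
\newcommand{\sR}{\mathscr R}
\newcommand{\Zi}{Z_\infty}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Pin}{\Phi_{\mathrm{in}}}
\newcommand{\Pout}{\Phi_{\mathrm{out}}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Stable fluctuations of rough and singular functionals\\ of branching Brownian motion}
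\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Let $Z_t(F)$ be the integral of a function $F$ against the critical derivative Gibbs measure of branching Brownian motion. Maillard and Pain proved that $Z_t(F)$ has 1-stable fluctuations of order $t^{-1/2}$ when the offspring number $L$ has finite variance and $F$ is twice differentiable, with a singularity at most $x^{-\alpha}$, $\alpha<2$, at the origin. We extend their theorem to all measurable $F$ in a weighted Zygmund class, under the condition $\E[L\log_+^3L]<\infty$, and we show that this condition is necessary. We then find the limit law for every $\alpha\ge2$, which settles their conjecture: for $\alpha>2$, the fluctuations are 1-stable of order $t^{(\alpha-3)/2}(\log t)^{2-\alpha}$. We also obtain 1-stable fluctuations for the number of particles within distance $y$ of the minimum, whenever $1\ll y\ll\sqrt t$.
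\end{abstract}

\tableofcontents

\section{Introduction}

The critical Gibbs measure of branching Brownian motion is carried by particles at distance of order $\sqrt t$ from the minimum. Maillard and Pain \cite{MP1,MP2} showed that smooth functionals of these particles have 1-stable fluctuations. They left open the optimal condition on the offspring law, and the case of functionals singular enough to be sensitive to particles much closer to the minimum. We answer both questions by means of one theorem, which covers all diverging distances up to $\sqrt t$.

\subsection{Definitions and results}

\paragraph{Definitions.}
We keep the normalization of \cite{MP1,MP2}. The branching Brownian motion (BBM) starts from one particle at $0$. Particles move with variance $1$ and drift $1$, and at rate $\lambda=1/(2\E[L-1])$ each one is replaced by a number of children distributed as $L$. Except in Theorem~\ref{thm:nec}, we assume
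\begin{equation}\label{moment}
\E[L]>1,\qquad \E[L\log_+^3L]<\infty .
\end{equation}
We write $\cN(t)$ for the population at time $t$, $X_u(t)$ for the position of $u$, and $(\sF_t)$ for the natural filtration. For $F:\R\to\R$, let
\[
Z_t(F)=\sum_{u\in\cN(t)}X_u(t)e^{-X_u(t)}F\Big(\frac{X_u(t)}{\sqrt t}\Big),\qquad
\rho(F)=\sqrt{\frac2\pi}\int_0^\infty F(x)x^2e^{-x^2/2}\dd x .
\]
The derivative martingale is $Z_t=Z_t(1)$, and the additive martingale is $W_t=\sum_{u\in\cN(t)}e^{-X_u(t)}$. Throughout the paper,
\[
m=\tfrac32\log t,\qquad p_r(y)=\frac{e^{-y^2/2r}}{\sqrt{2\pi r}},\qquad
\theta_r(y)=-p_r'(y)=\frac{y\,e^{-y^2/2r}}{\sqrt{2\pi r^3}}\quad(r>0),
\]
and $\theta_r=0$ for $r\le0$. For $y>0$, the function $r\mapsto\theta_r(y)$ is the density of the Brownian hitting time of $y$.

\paragraph{Background.}
If $\E[L\log_+^2L]<\infty$, then $Z_t$ converges a.s.\ to a limit $\Zi$ which is positive on survival, and otherwise the limit is zero \cite{LS,YR}. In the first case $\sqrt tW_t\to\sqrt{2/\pi}\,\Zi$ in probability \cite{AS}. For bounded continuous $F$, the convergence $Z_t(F)\to\rho(F)\Zi$ is due to \cite{Mad,MZ}.

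We use the following facts, proved in \cite{MP1} under \eqref{moment}:
\begin{equation}\label{facts}
\begin{gathered}
\phi(v):=\E[e^{iv\Zi}]=e^{-\Psi(v)+o(v)}\quad(v\to0),\\
\P(\Zi>x)\le C/x,\qquad Z_s-\Zi=O_\P(s^{-1/2}\log s)\quad(s\to\infty).
\end{gathered}
\end{equation}
Here $\Psi(v)=\frac\pi2|v|+iv(\log|v|-\mu_Z)$, and $\mu_Z=\lim_{x\to\infty}(\E[\Zi\1_{\Zi\le x}]-\log x)+1-\gamma$, where $\gamma$ is Euler's constant. The value of $\mu_Z$ includes a correction from \cite{BIM}.

\paragraph{1-stable integrals.}
Let $\cG$ be the space of functions $g$ with $\int_0^\infty|\Psi(g(r))|r^{-3/2}\dd r<\infty$. The stable integral $\int g\dd M_{\Zi}$ of \cite{MP2} is linear in $g\in\cG$ and satisfies
\[
\E\Big[\exp\Big(i\int g\dd M_{\Zi}\Big)\Big|\Zi\Big]=\exp\Big(-\Zi\int_0^\infty\Psi(g(r))\frac{\dd r}{\sqrt{2\pi r^3}}\Big).
\]
We denote by $S$ a variable with $\E[e^{i\xi S}|\Zi]=e^{-\Zi\Psi(\xi)}$. Given $\Zi$, it is spectrally positive and 1-stable.

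For random vectors, $U_t\Rightarrow U$ means that
\[
\E[e^{i\xi\cdot U_t}|\sF_{s_t}]\to\E[e^{i\xi\cdot U}|\Zi]\quad\text{in probability},
\]
for every $\xi$ and every $s_t\to\infty$ with $s_t=o(t)$. This implies convergence in law jointly with $\Zi$. By a diagonal argument, it also implies the mode of convergence of \cite{MP2}, which conditions on $\sF_{\varepsilon t}$ and lets $t\to\infty$, then $\varepsilon\to0$.

\paragraph{Main result.}
Set $\sR F(r)=\rho(F(\sqrt{1-r}\,\cdot))\1_{r<1}-\rho(F)$.

\begin{thm}\label{thm:main}
Assume \eqref{moment}. Let $\tau_1,\dots,\tau_n>0$, and let $F_1,\dots,F_n$ be measurable functions such that, for some $K>0$,
\begin{equation}\label{zyg}
\int_0^\infty x\,|F_j(x)|\log\big(2+|F_j(x)|\big)e^{-Kx}\dd x<\infty .
\end{equation}
Then $g_j:=\sR F_j(\cdot/\tau_j)\in\cG$ and
\[
\Big(\sqrt t\big(Z_{\tau_jt}(F_j)-\rho(F_j)\Zi\big)+\frac{\log t}2\,\Zi\int_0^\infty\frac{g_j(r)\dd r}{\sqrt{2\pi r^3}}\Big)_{j\le n}
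\Rightarrow\Big(\int g_j\dd M_{\Zi}\Big)_{j\le n}.
\]
\end{thm}

Theorem 1.2 of \cite{MP2} is the case where $\E[L^2]<\infty$ and $|F_j''(x)|\le Cx^{-\alpha-2}e^{Cx}$ for some $\alpha<2$. Remark 1.9 there predicts that \eqref{moment} is sufficient and optimal. The next theorem gives the optimality, among all offspring laws for which $\Zi$ is not identically zero.

\begin{thm}\label{thm:nec}
Suppose that $\E[L]>1$ and $\E[L\log_+^2L]<\infty=\E[L\log_+^3L]$. Then the two families
\[
\sqrt t(Z_t-\Zi)-\frac{\log t}{\sqrt{2\pi}}\Zi,\qquad \sqrt t\Big(\sqrt tW_t-\sqrt{\tfrac2\pi}\Zi\Big)
\]
are not both tight as $t\to\infty$. Hence the conclusion of Theorem~\ref{thm:main} fails for $F=1$ or for $F(x)=1/x$.
\end{thm}

\begin{rem}
Condition \eqref{zyg} is sharp at the origin. If $F\ge0$ is nonincreasing on $(0,\infty)$, then $\rho(F(\sqrt{1-r}\,\cdot))\ge C^{-1}F(\sqrt{1-r})$. So \eqref{zyg} is equivalent to $\sR F\in\cG$, that is, to the limit being defined.

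The power of the logarithm cannot be lowered away from the origin either. Take $0<\beta<\beta'<1$, a rapidly increasing sequence $T_k$, and $\delta_k=e^{-3\sqrt{T_k}}$. Let $F=T_k^{-\beta'/2}/\delta_k$ on $[1+\delta_k,1+2\delta_k]$, and $F=0$ outside these intervals. Then $\int F\log^\beta(2+F)<\infty$. At time $T_k$, the mean number of particles in $\sqrt{T_k}[1,1+2\delta_k]$ tends to $0$, so $Z_{T_k}(F)$ only sees the first $k-1$ intervals. If $T_k$ is large enough given these intervals, Theorem~\ref{thm:main} applied to them shows that $\rho(F)\Zi-Z_{T_k}(F)$ is of order $T_k^{-\beta'/2}$ on survival.
\end{rem}

\paragraph{Singular functionals.}
For a probability measure $\nu$ on $(0,\infty)$, put $\theta_r(\nu)=\int\theta_r\dd\nu$ and
\[
\cH(\nu)=-\int_0^\infty\theta_r(\nu)\log\big(\sqrt{2\pi}\,\theta_r(\nu)\big)\dd r .
\]

\begin{thm}\label{thm:sing}
Assume \eqref{moment} and let $\alpha\ge2$. Let $F$ be measurable, with $F(x)\sim x^{-\alpha}$ as $x\downarrow0$ and $|F(x)|\le Cx^{-\alpha}e^{Cx}$ for $x>0$. Set
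\[
\sigma_t=\frac{\log t}{\sqrt{2\pi t}}\quad\text{if }\alpha=2,\qquad
\sigma_t=\sqrt{\frac2\pi}\,\frac{t^{(\alpha-3)/2}m^{2-\alpha}}{\alpha-2}\quad\text{if }\alpha>2 .
\]
There are deterministic numbers $c_t(F)$ such that
\[
\frac{Z_t(F)-c_t(F)\Zi}{\sigma_t}\Rightarrow S .
\]
For $\alpha=2$ they are given by an explicit integral in Section~\ref{sec:meso}. For $\alpha>2$, with $\nu_\alpha(\mathrm dy)=(\alpha-2)(1+y)^{1-\alpha}\dd y$,
\begin{equation}\label{ct}
c_t(F)=2\int_m^\infty xF(x/\sqrt t)\,\theta_t(x-m+2\log m)\dd x+\sigma_t\cH(\nu_\alpha).
\end{equation}
Moreover, $c_t(F)=\rho(F)+O(\sigma_t\log t)$ if $\alpha<3$, $c_t(F)\sim(\log t)/\sqrt{2\pi}$ if $\alpha=3$, and $c_t(F)\sim\sigma_tm/(\alpha-3)$ if $\alpha>3$.
\end{thm}

\begin{rem}
Conjecture 1.11 of \cite{MP2} predicts fluctuations of order $t^{-\beta(\alpha)+o(1)}$, with $\beta(\alpha)\in(0,\frac12)$ for $2<\alpha<3$ and $\beta(\alpha)=0$ for $\alpha\ge3$. Theorem~\ref{thm:sing} proves this for $2<\alpha\le3$, with $\beta(\alpha)=(3-\alpha)/2$. For $\alpha>3$, both $Z_t(F)$ and its fluctuations grow like $t^{(\alpha-3)/2+o(1)}$. The value $\beta(\alpha)=0$ is then false for the absolute fluctuations and true for the relative ones, which are of order $1/\log t$.
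\end{rem}

\paragraph{Level sets.}
The minimum of the BBM at time $t$ is $m+O_\P(1)$ on survival \cite{Br}.

\begin{thm}\label{thm:level}
Assume \eqref{moment}. Let $y=y(t)\to\infty$ with $y=o(\sqrt t)$, and put $\hat y=y+2\log y$. Then
\[
\sqrt{\frac\pi2}\,e^{-y}\,\#\{u\in\cN(t):X_u(t)\le m+y\}-\Big(\hat y\,e^{-\hat y^2/2t}+\frac32(\gamma+\log2)-\frac12\Big)\Zi\Rightarrow S .
\]
\end{thm}

\subsection{Motivations and comments}

The fluctuations of the derivative martingale were known under \eqref{moment}, by \cite{MP1}, and were extended to branching random walks in \cite{BIM,HRS}. Buraczewski, Iksanov and Mallein \cite{BIM} also found the necessary and sufficient condition for the two-term expansion of $\E[\Zi\1_{\Zi\le x}]$. The first half of our proof of Theorem~\ref{thm:nec} is a Brownian version of their necessity result. Recently, Chen and Pain \cite{CP} used \cite{MP2} to describe the fluctuations of the subcritical martingale limits near the critical point, assuming $\E[L^2]<\infty$.

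For level sets, Flath \cite{Fl} proved a law of large numbers whenever $1\ll y\ll t$. Stable fluctuations were found by Mytnik, Roquejoffre and Ryzhik \cite{MRR} in the limiting extremal process of binary BBM, that is, when $t\to\infty$ before $y\to\infty$. Hartung, Louidor and Wu \cite{HLW} gave a probabilistic proof. Theorem~\ref{thm:level} shows that the same limit law persists at finite time for all $y=o(\sqrt t)$, as anticipated in \cite[Section 1.2]{MP2}. That section also predicts, crediting X.~Chen, that $Z_t(F)$ is carried by particles at distance $O(\log t)$ from the minimum when $\alpha>3$. Our proof confirms this, and shows that these particles produce the fluctuations for all $\alpha>2$.

Two points are not treated here. We do not know whether another centering restores a limit law in the setting of Theorem~\ref{thm:nec}. We also keep the exponential growth condition of \cite{MP2} at infinity, without trying to optimize it.

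\paragraph{Proof ideas.}
The proof in \cite{MP2} combines stopping lines, second moments and a bootstrap. We work instead with McKean's product martingales \cite{McK}. We write down an approximate solution of the F-KPP equation with values in the complex unit disc. Near the minimum it is a travelling wave with a slowly varying parameter, and further up it is built from the heat equation. The product of this function over all particles approximates the conditional characteristic function that we want. Since each factor has modulus at most $1$, the error is controlled by a first moment. This is why we need neither a finite variance nor a smooth test function.

Gluing a wave to a solution of a linear Dirichlet problem is an idea from the analysis of F-KPP fronts, see Nolen, Roquejoffre and Ryzhik \cite{NRR} and Graham \cite{Gr}. The use of the F-KPP equation with small data to find stable laws comes from \cite{MRR}. Our logarithmic barrier is of the kind used by Bramson \cite{Br} and Roberts \cite{Ro}.

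\subsection{Organization of the paper and notation}

Section~\ref{sec:strategy} states the general theorem and defines the approximate solution. Sections~\ref{sec:prelim} and~\ref{sec:linear} contain the estimates, Section~\ref{sec:general} proves the general theorem, and Section~\ref{sec:proofs} proves the results above. The appendix contains a ballot estimate.

Inequalities are meant for large $t$, and $C$ denotes constants that do not depend on $t$. Primes are space derivatives and dots are time derivatives. The function $\bar\Psi(v)=v(1+|\log v|)$ is increasing, and $|\Psi(v)|\le C\bar\Psi(|v|)$. For $|v|,|\tilde v|\le1$ and $x\ge2$,
\begin{equation}\label{Psi}
|\Psi(v)-\Psi(\tilde v)|\le C\bar\Psi(|v-\tilde v|),\qquad |\Psi(v)|\le C(|v|+x^{-2})\log x .
\end{equation}
The hitting density satisfies $\partial_r\theta_r=\frac12\theta_r''$ and, for $y,z>0$,
\begin{equation}\label{conv}
\int_0^\infty\theta_r(y)\dd r=1,\qquad \int_0^r\theta_s(z)\theta_{r-s}(y)\dd s=\theta_r(y+z).
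\end{equation}
For any fixed $K$, and for $0<r\le Kt$ and $y\in\R$,
\begin{equation}\label{kernel}
|\theta_r(y)|+(r+y^2)|\theta_r''(y)|\le C|y|(r+y^2)^{-3/2}e^{-K|y|/\sqrt t}.
\end{equation}
Note that $\int_0^\infty|y|(r+y^2)^{-3/2}\dd r=2$ for $y\neq0$.

\section{Strategy of the proof}\label{sec:strategy}

\subsection{A general theorem}

Fix $0<\tau_1<\dots<\tau_n$, and put $t_j=\tau_jt$ and $z_u(s)=X_u(s)-m$. Let $f_1,\dots,f_n$ be real measurable functions, which may depend on $t$. We assume that, for some $K>0$ and some $y_t\to\infty$,
\begin{equation}\label{H}\tag{H}
f_j=0\text{ on }(-\infty,y_t),\qquad |f_j(y)|\le Ke^{y/4},\qquad \int|f_j(y)|e^{-Ky/\sqrt t}\dd y\le K .
\end{equation}
Define
\begin{gather*}
Y_j=\sum_{u\in\cN(t_j)}e^{-z_u(t_j)}f_j(z_u(t_j)),\qquad Y=\sum_jY_j,\qquad
\hat c=2\sum_j\int f_j\theta_{t_j},\qquad c=t^{3/2}\hat c,\\
a(s)=2\sum_j\int f_j\theta_{t_j-s}-\hat c,\qquad \kappa(s)=\frac{(t/s)^{3/2}}{\sqrt{2\pi}},\qquad J=\int_0^\infty\Psi(a(s))\kappa(s)\dd s .
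\end{gather*}

\begin{thm}\label{thm:general}
Assume \eqref{moment} and \eqref{H}. Then $\re J=O(1)$ and, for every $s_t\to\infty$ with $s_t=o(t)$,
\[
\E\Big[e^{i(Y-(c-\im J)\Zi)}\Big|\sF_{s_t}\Big]-e^{-\Zi\re J}\to0\quad\text{in probability}.
\]
\end{thm}

Thus $Y-c\Zi$ behaves as the integral of $a$ against a 1-stable noise of intensity $\Zi\kappa(s)\dd s$.

\subsection{Main steps of the proof}

Decreasing $y_t$ if necessary, we assume $y_t\le\sqrt t$. For $s\in[0,t_n]$, let
\[
d(s)=\min_j|s-t_j|,\qquad \Lambda(s)=y_t^2+d(s),\qquad \ell(s)=\Lambda(s)^{1/20},\qquad s_0=t^{1/3}.
\]
When their argument is omitted, $a,\kappa,\Lambda,\ell$ are evaluated at $s$. We have $\Lambda\le Ct$, and $\Lambda\asymp t$ for $s\le t_1/2$. Hence
\begin{equation}\label{small}
\int_{s_0}^{t_n}\kappa\Lambda^{-7/5}\dd s\le C\big(t^{1/10}s_0^{-1/2}+y_t^{-4/5}\big)\to0 .
\end{equation}

\paragraph{First step.}
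For $z>0$, define $w=ih+k$, where
\begin{align*}
h(s,z)&=\sum_{j:\,t_j>s}\int f_j(y)\big(p_{t_j-s}(y-z)-p_{t_j-s}(y+z)\big)\dd y-\hat cz,\\
k(s,z)&=-\int_0^\infty\Psi(a(s+r))\theta_r(z)\dd r .
\end{align*}
Away from the times $t_j$, the function $w$ is smooth and solves $\dot w+\frac12w''=0$. Moreover $\re w\le0$. We show in Section~\ref{sec:linear} that $w$ is close to $iaz-\Psi(a)$ for $z\le2\ell$.

\paragraph{Second step.}
Fix a smooth $\chi_0:\R\to[0,1]$, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Put $\chi=\chi_0(z/\ell)$ and $\zeta=ia-\Lambda^{-2}$, and define
\[
\Pin(s,z)=\E\big[\exp(\zeta e^{-z}\Zi)\big],\qquad \Pout(s,z)=\exp(e^{-z}w),\qquad \Phi=\chi\Pin+(1-\chi)\Pout .
\]
The small real part of $\zeta$ makes $\Pin$ smooth in $\zeta$. We have $|\Phi|\le1$. The process
\[
N_s=\exp\Big(i\sum_{j:\,t_j\le s}Y_j\Big)\prod_{u\in\cN(s)}\Phi(s,z_u(s))
\]
is almost a martingale, in the following sense.

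\begin{prop}\label{prop:mart}
Uniformly in $s\in[s_0,t_n]$, we have $\E[e^{i(Y-c\Zi)}|\sF_s]-N_s\to0$ in $L^1$.
\end{prop}

\paragraph{Third step.}
At time $s_0$, the function $w$ is essentially linear on the region occupied by the particles. This gives the following.

\begin{prop}\label{prop:start}
We have $N_{s_0}-e^{-J\Zi}\to0$ in probability.
\end{prop}

A short $L^2$ argument then replaces $\sF_{s_0}$ by $\sF_{s_t}$.

\section{Preliminary results}\label{sec:prelim}

\subsection{Branching Brownian motion above a barrier}

For $M$ large, let $b(s)=-M-\frac32\log(1+d(s))$, and let $T$ be the first time at which $z_u(s)\le b(s)$ for some particle $u$. Set
\[
D(s,z)=\kappa(s)(1+z-b(s))e^{-(z+m)^2/2s}\1_{z>b(s)} .
\]
The next lemma only uses $1<\E[L]<\infty$, and its constants do not depend on $M$.

\begin{lem}\label{lem:barrier}
We have $\P(T\le t_n)\le C(1+M)e^{-M}$. For $1\le s\le t_n$ and $g\ge0$,
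\[
\E\Big[\1_{T>s}\sum_{u\in\cN(s)}e^{-z_u(s)}g(z_u(s))\Big]\le C(1+M)\int g(z)D(s,z)\dd z .
\]
\end{lem}

\begin{proof}
Let $B$ be a standard Brownian motion and $\tau$ the first time at which $B-m$ touches $b$. Since $|b(r)-b(\tilde r)|\le\frac32\log(1+|r-\tilde r|)$, the restriction of $b$ to $[0,s]$ lies above its chord minus $3\log(1+r\wedge(s-r))$. Also $-m-b(0)=M+O(1)$. By Lemma~\ref{lem:ballot}, the density of $B_s-m$ on $\{\tau>s\}$ is therefore at most $C(1+M)t^{-3/2}D(s,\cdot)$. The second claim follows from the many-to-one formula, which reads $\E[\sum_ue^{-X_u(s)}\Theta(X_u)]=\E[\Theta(B)]$ for a functional $\Theta\ge0$ of the path on $[0,s]$.

This density bound at an integer time $q$, together with the Gaussian tail of the oscillation of $B$ on $[q,q+1]$, gives $\P(q\le\tau\le q+1)\le C(1+M)(1+q)^{-3/2}$. The mean number of particles that are the first in their lineage to touch $b$, before time $t_n$, is
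\[
\E[e^{m+b(\tau)}\1_{\tau\le t_n}]\le C(1+M)e^{-M}\sum_{0\le q\le t_n}\frac{t^{3/2}}{(1+q)^{3/2}(1+d(q))^{3/2}}\le C(1+M)e^{-M}.\qedhere
\]
\end{proof}

From now on, constants may depend on $M$, and we always let $t\to\infty$ before $M\to\infty$. Since $|b|\le C\ell$,
\begin{equation}\label{Dbounds}
\int_{-\infty}^{2\ell}D(s,z)\dd z\le C\kappa\ell^2,\qquad D(s,z)\le Ct^{3/2}\theta_s(z)\quad\text{for }z\ge\ell .
\end{equation}
For $1\le s\le t_1/2$ we have $m+b(s)=O(1)$. So $X_u(s)\ge-C$ on $\{T>s\}$, and for fixed $q\ge0$,
\begin{equation}\label{early}
\E\Big[\1_{T>s}\sum_{u\in\cN(s)}|X_u(s)|^qe^{-X_u(s)}\Big]\le Cs^{(q-1)/2}.
\end{equation}
Finally, for functions $g$ depending on $t$, the sum $\sum_{u\in\cN(t_j)}e^{-z_u(t_j)}g(z_u(t_j))$ tends to $0$ in probability as soon as
\begin{equation}\label{discard}
\int_{-M}^\infty|g(y)|(1+|y|)e^{-(y+m)^2/2t_j}\dd y\to0\quad\text{for every }M .
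\end{equation}

\subsection{Product martingales and travelling waves}

For a function $\Theta(s,z)$ with values in the closed unit disc, let
\[
\cA\Theta=\dot\Theta+\tfrac12\Theta''+\Theta'+\lambda(\E[\Theta^L]-\Theta).
\]
By It\^o's formula, $\prod_u\Theta(s,z_u(s))$ is the sum of a local martingale and a drift with rate $\sum_u\cA\Theta(s,z_u)\prod_{v\ne u}\Theta(s,z_v)$. The modulus of this rate is at most $\sum_u|\cA\Theta(s,z_u)|$. If $\Theta=1+e^{-z}U$, then
\begin{equation}\label{AU}
\cA\Theta=e^{-z}\big(\dot U+\tfrac12U''\big)+\psi(\Theta),\qquad \psi(x)=\lambda\E[x^L-1-L(x-1)] .
\end{equation}
For $z\ge0$, set $\omega(z)=\E[L\min(1,Le^{-z/2})]$. Since $|x^L-1-L(x-1)|\le\min(2L|1-x|,L^2|1-x|^2)$ on the disc,
\begin{equation}\label{psi}
|\psi(x)|\le C|1-x|\,\omega(z)\qquad\text{if }|x|\le1\text{ and }|1-x|\le e^{-z/2}.
\end{equation}
The function $\omega$ is nonincreasing and $\omega(z)\ge e^{-z/2}$. Condition \eqref{moment} gives
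\begin{equation}\label{omega}
\int_0^\infty z^2\omega(z)\dd z<\infty,\qquad\text{hence}\qquad z^3\omega(z)\to0\quad(z\to\infty).
\end{equation}

By the branching property, $\Zi=\sum_{u\in\cN(s)}e^{-X_u(s)}\Zi^{(u)}$, where, given $\sF_s$, the $\Zi^{(u)}$ are independent copies of $\Zi$. For a constant $\zeta$ with $\re\zeta<0$, the function $\phi_\zeta(z)=\E[\exp(\zeta e^{-z}\Zi)]$ is smooth and $\prod_u\phi_\zeta(X_u(s))$ is a martingale. Therefore $\cA\phi_\zeta=0$. Lastly, the tail bound in \eqref{facts} gives, for $v>0$,
\begin{equation}\label{tail}
\E[\Zi e^{-v\Zi}]+v^{-1}\E[1\wedge v\Zi]\le C(1+\log_+(1/v)).
\end{equation}

\section{The linear problem}\label{sec:linear}

\begin{lem}\label{lem:linear}
Assume \eqref{H}. The following bounds hold for $s\in[0,t_n]$ and $z>0$.
\begin{enumerate}
\item[(i)] $|a|\le C\Lambda^{-1}$ and $|\dot a|\le C\Lambda^{-2}$. Also $|a|\le Cs/t^2$ for $s\le t_1/2$, and $|\hat c|\le C/t$. Moreover $\int_0^\infty|a|\kappa\le C$ and $\int_0^\infty|\Psi(a)|\kappa\le C\log t$.
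\item[(ii)] If $z\le2\ell$, then $|w-iaz+\Psi(a)|+z|w'-ia|\le C\Lambda^{-7/5}$.
\item[(iii)] $|w|\le Ce^{z/4}$. If $z\ge1$, the integral of $|w'|^2$ over $I\times[z,z+1]$ is at most $Ce^{z/2}$, for any time interval $I$ of length at most $1$.
\item[(iv)] $\int_{s_0}^{t_n}\1_{\ell\le z}\,t^{3/2}\theta_s(z)|w(s,z)|\dd s\le Cz^2$.
\item[(v)] $|w(s_0,z)+t^{-3/2}Jz|\le Ct^{-3/2}(\log t)\big(1+t^{-1/4}z+t^{-1/2}z(s_0+z^2)e^{Kz/\sqrt t}\big)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) If $t_j>s$ and $y\ge y_t$, then $t_j-s+y^2\ge\Lambda$. So \eqref{kernel} and \eqref{H} give the bounds on $a$, $\dot a$ and $\hat c$, and also
\begin{equation}\label{aL1}
\int_0^\infty|a+\hat c|\dd s\le C .
\end{equation}
The bound for $s\le t_1/2$ follows from $a(0)=0$. Splitting at $t_1/2$ gives $\int|a|\kappa\le C$. For the last integral, use $|a|\le Cs/t^2$ on $[0,1]$, and \eqref{Psi} with $x=t$ on $[1,\infty)$.

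(ii) Put $A(s,v)=\sum_j\int f_j(y)\theta_{t_j-s}(y+v)\dd y-\hat c/2$. Then
\begin{equation}\label{hA}
a=2A(s,0),\qquad h(s,z)=\int_0^z\big(A(s,v)+A(s,-v)\big)\dd v .
\end{equation}
If $|v|\le2\ell$, $y\ge y_t$ and $t_j>s$, then $t_j-s+(y+v)^2\ge\Lambda/4$, so $|\partial_v^2A|\le C\Lambda^{-2}$ by \eqref{kernel}. Hence $|h-az|+z|h'-a|\le C\ell^3\Lambda^{-2}$.

Next, $\theta_r(z)+z|\theta_r'(z)|\le Czr^{-3/2}$. By \eqref{conv},
\[
|k+\Psi(a)|+z|k'|\le Cz\int_0^\infty|\Psi(a(s+r))-\Psi(a(s))|\,r^{-3/2}\dd r .
\]
For $r\le\Lambda/2$, part (i) and \eqref{Psi} bound the difference by $C\bar\Psi(r\Lambda^{-2})$. For $r\ge\Lambda/2$, they bound it by $C(\Lambda^{-1}+|a(s+r)+\hat c|)\log r$. With \eqref{aL1}, the integral is at most $C\Lambda^{-3/2}\log\Lambda$. Since $\ell^2\Lambda^{-3/2}=\Lambda^{-7/5}$, this proves (ii).

(iii) The function $k$ is bounded, and so is $\hat c$. For the $j$-th term of $h$, let $r=t_j-s$. If $r\le1$, use $|f_j(y)|\le Ke^{y/4}$. If $r\ge1$, use $p_r(y-z)\le Ce^{-K(y-z)/\sqrt t}$ and the integral bound in \eqref{H}. This gives $|w|\le Ce^{z/4}$. Between the times $t_j$, we have $(\partial_s+\frac12\partial_z^2)|w|^2=|w'|^2$. Integrate this identity against a smooth cutoff in space, equal to $1$ on $[z,z+1]$ and supported in $[z-\frac12,z+\frac32]$. Integration by parts gives the second claim.

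(iv) For $s\le t_1/2$ and all $v$, we have $|\partial_v^2A|\le Ct^{-2}e^{K|v|/\sqrt t}$. By \eqref{hA} and (i),
\begin{equation}\label{hearly}
|h(s,z)|\le Ct^{-2}z(s+z^2)e^{Kz/\sqrt t}.
\end{equation}
Thus $t^{3/2}\theta_s(z)|h|\le Cz^2(st)^{-1/2}$, whose integral over $[0,t_1/2]$ is at most $Cz^2$. For $s\in[t_1/2,t_n]$, we have $t^{3/2}\theta_s(z)\le Cze^{-Kz/\sqrt t}$. On the other hand $\int_0^{t_n}|h|\dd s\le Cze^{Kz/\sqrt t}$, by \eqref{hA} and \eqref{kernel}. This deals with $h$.

If $\ell\le z$, then $\log\Lambda\le Cz$, and \eqref{Psi} with $x=\Lambda$ gives
\[
|k(s,z)|\le Cz\Big(\Lambda^{-2}+\int_s^\infty|a(r)|\theta_{r-s}(z)\dd r\Big).
\]
Now $t^{3/2}\theta_s(z)\le z\kappa(s)$, and $t^{3/2}\int_0^r\theta_s(z)\theta_{r-s}(z)\dd s=t^{3/2}\theta_r(2z)\le2z\kappa(r)$. We conclude by \eqref{small} and (i).

(v) The term $h$ is covered by \eqref{hearly}. We have
\[
k(s_0,z)+t^{-3/2}Jz=\int_0^\infty\Psi(a(s))\big(z(2\pi s^3)^{-1/2}-\theta_{s-s_0}(z)\big)\dd s .
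\]
For $s\le\sqrt t$, we have $|\Psi(a)|\le C\bar\Psi(s/t^2)$, and the two kernels contribute at most $Ct^{-7/4}z\log t$ and $Ct^{-3/2}\log t$. For $s\ge\sqrt t$, the kernels differ by at most $Czs^{-3/2}(s_0+z^2)/\sqrt t$, and we use the last bound in (i).
\end{proof}

We also need an exact identity. By \eqref{conv}, $\int_0^\infty(\theta_{r-s}(y)-\theta_r(y))\theta_s(z)\dd s=\theta_r(y+z)-\theta_r(y)$. Dividing by $z$ and letting $z\downarrow0$ gives
\begin{equation}\label{identity}
\int_0^\infty\frac{\theta_{r-s}(y)-\theta_r(y)}{\sqrt{2\pi s^3}}\dd s=\theta_r'(y),\qquad\text{hence}\qquad
\int_0^\infty a\kappa\dd s=2t^{3/2}\sum_j\int f_j\theta_{t_j}' .
\end{equation}

\section{The approximate solution: proof of Theorem~\ref{thm:general}}\label{sec:general}

\subsection{The error in the equation}

\begin{lem}\label{lem:residual}
There is $\varepsilon_t\to0$ such that, with $\cE=\varepsilon_t|a|+\Lambda^{-7/5}$, for all $z$ and all but finitely many $s\in[s_0,t_n]$,
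\[
e^z|\cA\Phi|\le C\ell^{-2}\cE\,\1_{z\le2\ell}+C\big(|w|\omega(z)+e^{-z}|w'|^2\big)\1_{z\ge\ell}.
\]
\end{lem}

\begin{proof}
\emph{The inner solution.} Since $\cA\phi_\zeta=0$ for constant $\zeta$, we have $\cA\Pin=\dot\zeta\,\partial_\zeta\phi_\zeta$, where $|\dot\zeta|\le C\Lambda^{-2}$. For $z\le2\ell$, \eqref{tail} gives
\begin{equation}\label{inner}
e^z|\cA\Pin|+e^z|\Pin-\phi(ae^{-z})|\le C\ell\Lambda^{-2},\qquad e^z|\Pin-1|\le C\ell|\zeta| .
\end{equation}
Note that $\ell\Lambda^{-2}\le\ell^{-2}\cE$.

\emph{The outer solution.} Let $z\ge\ell$ and $V=e^{-z}w$. Then $\re V\le0$, and $|V|\le Ce^{-3z/4}\le e^{-z/2}$ by Lemma~\ref{lem:linear}(iii). The heat equation for $w$ means that $\dot V+\frac12V''+V'+\frac12V=0$. Hence
\[
\cA\Pout=\tfrac12e^V(V')^2+\tfrac12(e^V-1-Ve^V)+\psi(e^V).
\]
By \eqref{psi}, and since $e^{-z}|w|^2\le|w|\omega(z)$, we get $e^z|\cA\Pout|\le C(|w|\omega(z)+e^{-z}|w'|^2)$.

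\emph{The matching.} Let $z\in[\ell,2\ell]$ and $U=e^z(\Pin-1)-iaz+\Psi(a)$. Note that
\begin{equation}\label{scaling}
e^z\Psi(ae^{-z})=\Psi(a)-iaz ,
\end{equation}
and that $\inf_s\ell(s)\to\infty$. By \eqref{facts} and \eqref{inner}, we have $|U|\le o(1)|a|+C\ell\Lambda^{-2}$, uniformly in $s$ and $z$. By \eqref{AU}, $U''=-2e^z\psi(\Pin)$. So \eqref{psi}, \eqref{inner} and \eqref{omega} give
\[
\ell^2|U''|\le C\ell^3\omega(\ell)|\zeta|=o(1)|\zeta| .
\]
On an interval of length $\ell$, we have $\ell|U'|\le C(\sup|U|+\ell^2\sup|U''|)$. Thus $|U|+\ell|U'|\le C\cE$ for a suitable choice of $\varepsilon_t$. Now write
\[
\Delta:=e^z(\Pin-\Pout)=U-\big(w-iaz+\Psi(a)\big)-e^z(e^V-1-V).
\]
By Lemma~\ref{lem:linear}(ii), $w$ and $w'$ are bounded on $[\ell,2\ell]$, so the last term and its derivative are $O(e^{-\ell})$. The same lemma bounds the middle term, and we obtain
\begin{equation}\label{match}
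|\Delta|+\ell|\Delta'|\le C\cE .
\end{equation}

By \eqref{AU},
\begin{align*}
\cA\Phi={}&\chi\cA\Pin+(1-\chi)\cA\Pout+e^{-z}\big((\dot\chi+\tfrac12\chi'')\Delta+\chi'\Delta'\big)\\
&+\big(\psi(\Phi)-\chi\psi(\Pin)-(1-\chi)\psi(\Pout)\big).
\end{align*}
The last two terms vanish outside $[\ell,2\ell]$. We have $|\dot\chi|+|\chi''|\le C\ell^{-2}$ and $|\chi'|\le C\ell^{-1}$, so \eqref{match} bounds the third term by $Ce^{-z}\ell^{-2}\cE$. In the fourth term, the three arguments of $\psi$ lie within $e^{-z}(|w|+|\Delta|)\le e^{-z/2}$ of $1$. By \eqref{psi}, this term is at most $Ce^{-z}(|w|+\cE)\omega(z)$. Since $\omega(z)\le C\ell^{-2}$, the lemma follows.
\end{proof}

\subsection{Comparison with the characteristic function}

\begin{proof}[Proof of Proposition~\ref{prop:mart}]
We first check that $N$ is a.s.\ continuous at each $t_j$. The $j$-th term of $h(s,B_s)$ is the conditional expectation of the odd extension of $f_j$ evaluated at $B_{t_j}$, for a Brownian motion $B$. By martingale convergence and the many-to-one formula, this term converges to $f_j(z_u(t_j))$ as $s\uparrow t_j$, along each particle with $z_u(t_j)>0$. Since $f_j=0$ on the support of $\chi$ at time $t_j$, we get
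\[
\Phi(s,z_u(s))\to\exp\big(ie^{-z_u(t_j)}f_j(z_u(t_j))\big)\,\Phi(t_j,z_u(t_j))
\]
for all $u\in\cN(t_j)$. This is the required continuity.

Stop the bounded process $N$ at $T$. It\^o's formula and Lemma~\ref{lem:barrier} give
\[
\E\big|\E[N_{t_n}|\sF_s]-N_s\big|\le4\P(T\le t_n)+C\int_{s_0}^{t_n}\!\!\int e^z|\cA\Phi(r,z)|D(r,z)\dd z\dd r .
\]
Insert Lemma~\ref{lem:residual} and use \eqref{Dbounds}. The first term of that lemma contributes at most $C\int_{s_0}^{t_n}\kappa\cE$, which tends to $0$ by \eqref{small} and Lemma~\ref{lem:linear}(i). By Lemma~\ref{lem:linear}(iv), the second contributes at most
\[
C\int_{y_t^{1/10}}^\infty z^2\omega(z)\dd z ,
\]
which tends to $0$ by \eqref{omega}. For the third, use $D\le C\kappa z$ and apply Lemma~\ref{lem:linear}(iii) on unit squares. This gives at most $C\int_{s_0}^{t_n}\kappa e^{-\ell/3}$, which tends to $0$ by \eqref{small}.

It remains to compare $N_{t_n}$ with
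\[
\E[e^{i(Y-c\Zi)}|\sF_{t_n}]=e^{iY}\prod_{u\in\cN(t_n)}\phi(-\hat ce^{-z_u(t_n)}).
\]
At time $t_n$ we have $a=-\hat c$, and $\Pout=\exp(-\Psi(-\hat ce^{-z}))$ by \eqref{scaling}. So \eqref{facts} and \eqref{inner} give
\[
e^z|\Phi(t_n,z)-\phi(-\hat ce^{-z})|\le C\ell\Lambda^{-2}\1_{z\le2\ell}+o(1)|\hat c| .
\]
For numbers in the unit disc, $|\prod x_u-\prod\tilde x_u|\le\sum|x_u-\tilde x_u|$. As $\int D(t_n,z)\dd z\le Ct$, the mean difference between the two products on $\{T>t_n\}$ is at most $C\ell(t_n)^3\Lambda(t_n)^{-2}+o(1)$, which tends to $0$. We conclude by letting $M\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:start}]
Take $s=s_0$ and compare $\Phi$ with $G(z)=\exp(-t^{-3/2}Jz_+e^{-z})$, which has modulus at most $1$. For $z\ge\ell$, we have $e^z|\Pout-G|\le|w+t^{-3/2}Jz|$. By Lemma~\ref{lem:linear}(v) and \eqref{Dbounds}, the integral of this against $D$ is at most
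\[
C(\log t)\big(s_0^{-1/2}+t^{-1/4}+s_0t^{-1/2}\big)\to0 .
\]
For $z\le2\ell$, \eqref{inner} and Lemma~\ref{lem:linear}(i) give $e^z(|\Pin-1|+|G-1|)\le C\ell t^{-3/2}\log t$. The integral of this against $D$ is at most $C\ell^3s_0^{-3/2}\log t\to0$. Therefore
\[
N_{s_0}=\exp\Big(-J\sum_{u\in\cN(s_0)}(X_u(s_0)-m)_+e^{-X_u(s_0)}\Big)+o_\P(1).
\]
By \eqref{early} and \eqref{facts}, the sum is $\Zi+O_\P(s_0^{-1/2}\log t)$. Since $\re J\ge0$ and $|J|\le C\log t$, the result follows.
\end{proof}

\subsection{Changing the conditioning}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Lemma~\ref{lem:linear}(i) gives $\re J=O(1)$. Let $Q_s=\E[e^{i(Y-(c-\im J)\Zi)}|\sF_s]$. Since $J(\Zi-Z_{s_0})\to0$ in probability, Propositions~\ref{prop:mart} and~\ref{prop:start} give
\[
Q_{s_0}=e^{-\Zi\re J}+o_\P(1),\qquad |Q_s|=|N_s|+o_\P(1)\quad\text{for }s\in[s_0,t_n].
\]
If $s_t\le s_0$, the theorem follows by conditioning $Q_{s_0}$ on $\sF_{s_t}$, because $Z_{s_t}\to\Zi$.

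Suppose now that $s=s_t\ge s_0$, and fix a small $\delta>0$. For large $t$ we have $s\le\delta t/2$, and so
\[
-\re k(s,z)\ge t^{-3/2}ze^{-z^2/\delta t}\,\frac\pi2\int_{\delta t}^\infty|a|\kappa
\ge t^{-3/2}ze^{-z^2/\delta t}\big(\re J-C\sqrt\delta\big)_+ .
\]
On $\{T>s\}$, the quantity $z_ue^{-z_u^2/\delta t}\1_{z_u\ge2\ell}$ differs from $X_u(s)$ by at most $C\ell+|X_u(s)|^3/(\delta t)$. By \eqref{early}, its sum over $u$ with weights $e^{-X_u(s)}$ is $Z_s+o_\P(1)$. Keeping only the particles with $z_u\ge2\ell$ in $N_s$, we find
\[
|N_s|\le\exp\big(-\Zi(\re J-C\sqrt\delta)_+\big)+o_\P(1).
\]
As $\delta$ is arbitrary, $\E|Q_s|^2\le\E|Q_{s_0}|^2+o(1)$. Since $Q$ is a martingale, $\E|Q_s-Q_{s_0}|^2=\E|Q_s|^2-\E|Q_{s_0}|^2\to0$.
\end{proof}

\section{Proof of the main results}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:main}}

Condition \eqref{zyg} defines a vector space. So we may assume $\tau_1<\dots<\tau_n$, and it is enough to find the limit of the conditional characteristic function, at $1$, of the sum of the coordinates.

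Let $\Omega_j(x)=1+\log_+(1/x)+\log_+|F_j(x)|$. Separating the cases $|F_j(x)|\le1/x$ and $|F_j(x)|>1/x$, we see that \eqref{zyg} implies $\int_0^\infty x|F_j|\Omega_je^{-Kx}\dd x<\infty$. Define
\[
F_j^t(x)=F_j(x)\,\1\big\{x\sqrt{t_j}\ge\max(2m,10\log_+|F_j(x)|)\big\}.
\]
At points $x>0$ where the indicator vanishes, we have $x\sqrt t+\log t\le C\Omega_j(x)$. Dominated convergence gives
\begin{equation}\label{trunc}
\int_0^\infty(x\sqrt t+\log t)\,x\,|F_j-F_j^t|(x)\,e^{-Kx}\dd x\to0 .
\end{equation}
The functions $f_j(y)=t^{-1}(y+m)F_j^t((y+m)/\sqrt{t_j})$ satisfy \eqref{H}, with $y_t=m$ and a larger $K$. By \eqref{discard} and \eqref{trunc}, $\sqrt t\sum_jZ_{t_j}(F_j)=Y+o_\P(1)$.

Let $g=\sum_jg_j$. A change of variables shows that
\[
\rho(F_j)=2\int_0^\infty xF_j(x/\sqrt{t_j})\theta_{t_j}(x)\dd x,\qquad
g(r)=2\sum_j\int_0^\infty xF_j(x/\sqrt{t_j})(\theta_{t_j-rt}-\theta_{t_j})(x)\dd x .
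\]
The function $g^t(r):=t\,a(rt)$ is given by the same formula, with $F_j^t$ in place of $F_j$ and the kernels evaluated at $x-m\in[x/2,x]$. By \eqref{kernel}, $g^t\to g$ a.e., and $|g^t|$ is bounded by
\[
\bar g(r)=C(r\wedge1)+C\sum_j\1_{\tau_1/2<r<\tau_j}H_j(\tau_j-r),\qquad
H_j(v)=\int_0^\infty\frac{x^2|F_j(x)|e^{-Kx}}{(v+x^2)^{3/2}}\dd x .
\]
We have $H_j(v)\le C/v$ and
\[
\int_0^{\tau_n}H_j(v)\big(1+\log_+(1/v)\big)\dd v\le C\int_0^\infty x|F_j|\Omega_je^{-Kx}\dd x<\infty .
\]
Thus $\bar\Psi(\bar g(r))r^{-3/2}$ is integrable. In particular $g\in\cG$, and $g_j\in\cG$ by the case $n=1$. Moreover,
\[
\int_0^\infty\frac{\Psi(g^t(r))\dd r}{\sqrt{2\pi r^3}}\to J_\infty:=\int_0^\infty\frac{\Psi(g(r))\dd r}{\sqrt{2\pi r^3}}.
\]

By \eqref{identity},
\[
I:=\int_0^\infty\frac{g(r)\dd r}{\sqrt{2\pi r^3}}=2\sqrt t\sum_j\int_0^\infty xF_j(x/\sqrt{t_j})\theta_{t_j}'(x)\dd x .
\]
Expand $\theta_{t_j}(x-m)$ and $\theta'_{t_j}(x-m)$ around $x$ by Taylor's formula. The remainders are controlled by \eqref{kernel}, and \eqref{trunc} allows us to remove the truncation. We obtain
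\[
c=\sqrt t\sum_j\rho(F_j)-mI+o(1),\qquad \int_0^\infty a\kappa=I+o(1/\log t).
\]
Since $t\Psi(a(rt))=\Psi(g^t(r))-ig^t(r)\log t$, it follows that $J=J_\infty-iI\log t+o(1)$. Hence
\[
c-\im J=\sqrt t\sum_j\rho(F_j)-\tfrac12I\log t-\im J_\infty+o(1).
\]
By Theorem~\ref{thm:general} and the convergence $Z_{s_t}\to\Zi$, the conditional characteristic function of the sum of the coordinates tends to $e^{-\Zi J_\infty}$. This is the claim.\qed

\subsection{Proof of Theorems~\ref{thm:sing} and~\ref{thm:level}}\label{sec:meso}

In this subsection $n=1$, $\tau_1=1$ and $f=f_1$.

\begin{prop}\label{prop:meso}
Assume \eqref{H}, and suppose that
\begin{equation}\label{sub}
\sqrt{\frac2\pi}\int_0^{\sqrt t}f\to1,\qquad \int\Big(f_-(y)+|f(y)|\min\big(1,y/\sqrt t\big)\Big)e^{-Ky/\sqrt t}\dd y\to0 .
\end{equation}
Then $Y-\tilde c\,\Zi\Rightarrow S$, where $\tilde c=c-\int_0^\infty a\log|a|\,\kappa\dd s$.

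Suppose moreover that, for some $\eta\to\infty$ with $\eta=o(\sqrt t)$, the measures $\sqrt{2/\pi}f(\eta y)\eta\dd y$ converge vaguely on $(0,\infty)$ to a probability measure $\nu$, and that, for some $\delta\in(0,1)$,
\begin{equation}\label{dom}
\int|f(y)|\big((y/\eta)^\delta+(\eta/y)^\delta\big)e^{-Ky/\sqrt t}\dd y\le C .
\end{equation}
Then $\tilde c=2t^{3/2}\int f(y)\theta_t(y+2\log\eta)\dd y+\cH(\nu)+o(1)$.
\end{prop}

\begin{proof}
By \eqref{identity} and \eqref{sub}, $\int a\kappa=\sqrt{2/\pi}\int f(y)(1-y^2/t)e^{-y^2/2t}\dd y\to1$. Splitting at $s=t/2$ and using \eqref{kernel}, we have for $y>0$
\begin{align*}
\int_0^\infty|\theta_{t-s}(y)-\theta_t(y)|\,\kappa\dd s&\le Ce^{-Ky/\sqrt t},\\
\int_0^\infty(\theta_{t-s}(y)-\theta_t(y))_-\,\kappa\dd s&\le C\min\big(1,y/\sqrt t\big)e^{-Ky/\sqrt t}.
\end{align*}
So $\int a_-\kappa\to0$ and $\int|a|\kappa\to1$. For $\xi\in\R$, it follows that
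\[
\int\Psi(\xi a)\kappa=\Psi(\xi)+i\xi\int a\log|a|\,\kappa+o(1).
\]
Theorem~\ref{thm:general}, applied to $\xi f$, gives the first claim.

For the second claim, let $G_t(r)=\eta^2a(t-\eta^2r)$. By \eqref{kernel}, \eqref{dom} and the vague convergence, $G_t(r)\to\sqrt{2\pi}\,\theta_r(\nu)$ for each $r>0$. The inequality
\[
y(r+y^2)^{-3/2}\le\min\big(r^{-1+\delta/2}y^{-\delta},\,r^{-1-\delta/2}y^\delta\big)
\]
shows that $|G_t(r)|\le C\min(r^{-1+\delta/2},r^{-1-\delta/2})$ for $0<r\le t/(2\eta^2)$. By dominated convergence,
\[
\int_{t/2}^ta\log(\eta^2|a|)\,\kappa\dd s\to-\cH(\nu).
\]
For $s\notin[t/2,t]$, the same bounds give $\eta^2|a|\le C\epsilon^{2+\delta}\min(1,s/t)$, where $\epsilon=\eta/\sqrt t$. So these times contribute $O(\epsilon^\delta\log(1/\epsilon))=o(1)$ to the integral of $a\log(\eta^2|a|)\kappa$. Hence
\[
\tilde c=c+2\log\eta\int a\kappa+\cH(\nu)+o(1).
\]
We conclude by \eqref{identity} and Taylor's formula, whose remainder is $O(t^{-1/2}\log^2\eta)$.
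\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sing}]
Let $f^0(y)=\sigma_t^{-1}t^{-3/2}(y+m)F((y+m)/\sqrt t)$, so that
\[
Z_t(F)/\sigma_t=\sum_{u\in\cN(t)}e^{-z_u(t)}f^0(z_u(t)).
\]
Take $f=f^0\1_{[m^{1/4},\infty)}$. Since $|f^0|\le C/m$ on $[-M,m^{1/4}]$, \eqref{discard} gives $Z_t(F)/\sigma_t=Y+o_\P(1)$. For $0\le y=o(\sqrt t)$,
\[
\sqrt{\frac2\pi}f^0(y)\sim
\begin{cases}2/\big((y+m)\log t\big)&\text{if }\alpha=2,\\[2pt]
(\alpha-2)m^{-1}(1+y/m)^{1-\alpha}&\text{if }\alpha>2.\end{cases}
\]
For all $y\ge0$, $|f^0(y)|$ is at most $Ce^{Cy/\sqrt t}$ times the right-hand side. So \eqref{H} and \eqref{sub} hold for $K$ large, and the convergence follows with centering $\sigma_t\tilde c$. For $\alpha=2$, we define $c_t(F)=\sigma_t\tilde c$.

For $\alpha>2$, the second part of Proposition~\ref{prop:meso} applies with $\eta=m$, $\nu=\nu_\alpha$ and $\delta<\min(1,\alpha-2)$. Replacing $f$ by $f^0\1_{[0,\infty)}$ in its formula changes the result by $O(m^{-1/2})$. This gives \eqref{ct}.

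If $\alpha<3$, compare $\sigma_tc=2\int_{m+m^{1/4}}^\infty xF(x/\sqrt t)\theta_t(x-m)\dd x$ with $\rho(F)$. The omitted range of $x$ and the shift by $m$ each contribute $O(\sigma_tm)$. Also $\tilde c-c=O(\log t)$ by Lemma~\ref{lem:linear}(i). Thus $c_t(F)=\rho(F)+O(\sigma_t\log t)$. If $\alpha=3$, \eqref{ct} gives $c_t(F)\sim\sqrt{2/\pi}\int_m^{\sqrt t}\mathrm dx/x\sim(\log t)/\sqrt{2\pi}$. If $\alpha>3$, dominated convergence gives $c_t(F)/(\sigma_tm)\to\int y\,\nu_\alpha(\mathrm dy)=1/(\alpha-3)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:level}]
Take $f(z)=\sqrt{\pi/2}\,e^{z-y}\1_{y/2\le z\le y}$. By \eqref{discard}, the particles with $z_u(t)<y/2$ are negligible. Proposition~\ref{prop:meso} applies with $\eta=y$ and $\nu=\delta_1$. The derivative of $v\mapsto ve^{-v^2/2t}$ is $1+o(1)$ uniformly on $[0,2y]$, so
\[
2t^{3/2}\int f(z)\theta_t(z+2\log y)\dd z=\hat ye^{-\hat y^2/2t}-1+o(1).
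\]
Finally, $\theta_\cdot(1)$ is the density of $B_1^{-2}$. Hence $\cH(\delta_1)=-\frac32\E[\log B_1^2]+\frac12=\frac32(\gamma+\log2)+\frac12$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:nec}}

We cannot use \eqref{facts} here. Let $\Gamma(x)=e^x(1-\phi_{-1}(x))$, where $\phi_{-1}(x)=\E[\exp(-e^{-x}\Zi)]$. By \eqref{AU}, $\Gamma''=2e^x\psi(\phi_{-1})\ge0$. Also $\Gamma>0$ and $\Gamma(-\infty)=0$.

For $x>0$, let $E_x$ be the event that no particle ever reaches $-x$. Then $\P(E_x^c)\le e^{-x}$ by the many-to-one formula. Moreover $\E[\Zi\1_{E_x}]\le x$, by Fatou's lemma applied to the martingale $\sum_u(X_u+x)e^{-X_u}$ of the BBM killed at $-x$. Therefore $\Gamma(x)\le1+x$. By convexity, $0\le\Gamma'\le1$, and $\Gamma(x)\ge x/C$ for large $x$.

Since $\psi(1-v)\ge\frac\lambda2v\,\E[L\1_{Lv\ge2}]$ for $v\in[0,1]$, we get $\Gamma''(x)\ge C^{-1}x\,\E[L\1_{L\ge e^x}]$ for large $x$. Hence $\int^\infty x\Gamma''(x)\dd x=\infty$. As $1-\Gamma'(x)\ge\int_x^\infty\Gamma''$, we conclude that
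\begin{equation}\label{gap}
x-\Gamma(x)\uparrow\infty\quad\text{as }x\to\infty .
\end{equation}

Suppose that both families in the theorem are tight. Then $\sqrt tW_t=\sqrt{2/\pi}\,\Zi+O_\P(t^{-1/2})$, and the variables
\[
R_t=\sqrt t(Z_t-\Zi)-\tfrac12(\log t)\sqrt tW_t
\]
are tight. For $u\in\cN(t)$, put $x_u=X_u(t)-\frac12\log t$, $V_u=e^{-x_u}\Zi^{(u)}$ and $\tilde V_u=1-e^{-V_u}$. Then $\sqrt t\Zi=\sum_uV_u$ and $\sum_ue^{-x_u}=\sqrt tW_t$. Given $\sF_t$, the $\tilde V_u$ are independent, with
\[
\E[\tilde V_u|\sF_t]=e^{-x_u}\Gamma(x_u),\qquad
\E[\tilde V_u^2|\sF_t]=2e^{-x_u}\big(\Gamma(x_u)-\Gamma(x_u-\log2)\big)\le2e^{-x_u}.
\]
By Chebyshev's inequality, $\sum_u\tilde V_u=\sum_ue^{-x_u}\Gamma(x_u)+O_\P(1)$. Also $\sum_u\tilde V_u^2=O_\P(1)$.

The second moment bound holds for every value of $x_u$, so it implies $\P(\Zi>x)\le C/x$. Thus $\P(\max_uV_u>A|\sF_t)\le C\sqrt tW_t/A$, and $\max_uV_u=O_\P(1)$. On $\{\max_uV_u\le A\}$, we have $0\le V_u-\tilde V_u\le C_A\tilde V_u^2$. It follows that $\sum_u(V_u-\tilde V_u)=O_\P(1)$, and so
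\[
R_t=\sum_{u\in\cN(t)}e^{-x_u}\big(x_u-\Gamma(x_u)\big)+O_\P(1).
\]
By Lemma~\ref{lem:barrier}, $\min_ux_u\to\infty$ in probability. With \eqref{gap}, this shows that $R_t\to\infty$ in probability on $\{\Zi>0\}$. This event has positive probability, which is a contradiction.\qed

\appendix
\section{A ballot estimate}

Estimates of the following kind go back to Bramson \cite{Br}. We include a short proof.

\begin{lem}\label{lem:ballot}
For $x,y\ge0$ and $s\ge1$, a Brownian bridge from $x$ to $y$ of length $s$ stays above $r\mapsto-3\log(1+r\wedge(s-r))$ with probability at most $C(1+x)(1+y)/s$.
\end{lem}

\begin{proof}
The bridge stays nonnegative with probability $1-e^{-2xy/s}\le2xy/s$. Otherwise it reaches its minimum $-v<0$ at some time $r$. The joint density of $(v,r)$ is $2\theta_r(x+v)\theta_{s-r}(y+v)/p_s(x-y)$, see \cite{Sh}. By symmetry we only consider $r\le s/2$. Since $x^2/r+y^2/(s-r)\ge(x-y)^2/s$, the density is then at most $C(x+v)(y+v)r^{-3/2}s^{-1}$. It remains to integrate over $0<v\le3\log(1+r)$, and to note that $r^{-3/2}(\log(1+r)+\log^3(1+r))$ is integrable on $(0,\infty)$.
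\end{proof}

\begin{thebibliography}{99}\small
\bibitem{AS} E.~A\"id\'ekon and Z.~Shi. The Seneta--Heyde scaling for the branching random walk. \emph{Ann. Probab.} 42 (2014).
\bibitem{Br} M.~Bramson. Convergence of solutions of the Kolmogorov equation to travelling waves. \emph{Mem. Amer. Math. Soc.} 44 (1983).
\bibitem{BIM} D.~Buraczewski, A.~Iksanov and B.~Mallein. On the derivative martingale in a branching random walk. \emph{Ann. Probab.} 49 (2021).
\bibitem{CP} X.~Chen and M.~Pain. Fluctuations of additive martingale limits of branching Brownian motion. arXiv:2609.10530.
\bibitem{Fl} G.~Flath. The number of particles at sublinear distances from the tip in branching Brownian motion. arXiv:2504.20833.
\bibitem{Gr} C.~Graham. Precise asymptotics for Fisher--KPP fronts. arXiv:1712.02472.
\bibitem{HLW} L.~Hartung, O.~Louidor and T.~Wu. A probabilistic proof for stable fluctuations in the extremal process of branching Brownian motion. arXiv:2504.21455.
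\bibitem{HRS} H.~Hou, Y.-X.~Ren and R.~Song. 1-stable fluctuation of the derivative martingale of branching random walk. arXiv:2311.16407.
\bibitem{LS} S.~Lalley and T.~Sellke. A conditional limit theorem for the frontier of a branching Brownian motion. \emph{Ann. Probab.} 15 (1987).
\bibitem{Mad} T.~Madaule. First order transition for the branching random walk at the critical parameter. \emph{Stochastic Process. Appl.} 126 (2016).
\bibitem{MP1} P.~Maillard and M.~Pain. 1-stable fluctuations in branching Brownian motion at critical temperature I: the derivative martingale. \emph{Ann. Probab.} 47 (2019).
\bibitem{MP2} P.~Maillard and M.~Pain. 1-stable fluctuations in branching Brownian motion at critical temperature II: general functionals. arXiv:2103.10412, version of February 2026.
\bibitem{MZ} P.~Maillard and O.~Zeitouni. Slowdown in branching Brownian motion with inhomogeneous variance. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 52 (2016).
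\bibitem{McK} H.~P.~McKean. Application of Brownian motion to the equation of Kolmogorov--Petrovskii--Piskunov. \emph{Comm. Pure Appl. Math.} 28 (1975).
\bibitem{MRR} L.~Mytnik, J.-M.~Roquejoffre and L.~Ryzhik. Fisher--KPP equation with small data and the extremal process of branching Brownian motion. \emph{Adv. Math.} 396 (2022).
\bibitem{NRR} J.~Nolen, J.-M.~Roquejoffre and L.~Ryzhik. Refined long time asymptotics for Fisher--KPP fronts. arXiv:1607.08802.
\bibitem{Ro} M.~I.~Roberts. A simple path to asymptotics for the frontier of a branching Brownian motion. \emph{Ann. Probab.} 41 (2013).
\bibitem{Sh} L.~A.~Shepp. The joint density of the maximum and its location for a Wiener process with drift. \emph{J. Appl. Probab.} 16 (1979).
\bibitem{YR} T.~Yang and Y.-X.~Ren. Limit theorem for derivative martingale at criticality w.r.t.\ branching Brownian motion. \emph{Statist. Probab. Lett.} 81 (2011).
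\end{thebibliography}

\end{document}
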